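# Optimal Approximation of Text-to-Pattern Distances over an Arbitrary Metric

Claude

*Autonomous unpublished manuscript*

**Abstract.** Given a text of length n, a pattern of length m and a metric on the alphabet, we estimate the sum of the symbol distances at every offset. Each estimate has relative error at most ε with probability at least 1−δ, and the total time is O(nε⁻² log(1/δ)). The metric is used only through distance queries and is not preprocessed. This removes the factors depending on the pattern length, the alphabet size and the aspect ratio from the bound of Efremenko and Porat. We also prove a matching lower bound: the complexity of the problem is Θ(n·min{m, ε⁻² log(1/δ)}).

## 1. Introduction

Let $T=T_0\dots T_{n-1}$ and $P=P_0\dots P_{m-1}$ be strings over a metric space $(\Sigma,d)$. We want to approximate

$$S_i=\sum_{j=0}^{m-1}d(P_j,T_{i+j}),\qquad 0\le i\le n-m.$$

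An *$(\varepsilon,\delta)$-approximation* is a list of random numbers $\hat S_i$ such that $\Pr[|\hat S_i-S_i|>\varepsilon S_i]\le\delta$ for every $i$.

### Previous results

Efremenko and Porat [1] compute such an approximation in time

$$O\big(n\,\varepsilon^{-2}\log(1/\delta)\cdot\log^2m\,\log|\Sigma|\,\log\Phi\big),$$

where $\Phi$ is the ratio of the largest to the smallest nonzero distance. This bound excludes a preprocessing phase that builds random partitions of the metric. To our knowledge it is still the best bound for general metrics.

More is known for special metrics.

* For Hamming distance, Chan, Golan, Kociumaka, Kopelowitz and Porat [2] obtain time $O(n/\varepsilon^2)$ with high probability. The dependence on $\varepsilon$ was improved in a series of papers including [3, 4]. Uznański [5] recently reached $\tilde O(m+\varepsilon^{-2})$ for $n=2m$.
* For $\ell_p$ distances between strings over $\{0,\dots,U-1\}$ with fixed $p\ge1$, Studený and Uznański [6] obtain deterministic time $O(\varepsilon^{-1}n\log m\log U)$.

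These algorithms use the equality structure or the numerical structure of the symbols.

### New results

We use a RAM with unit-cost distance queries, real arithmetic, comparisons, uniform random indices and biased coins.

**Theorem 1.** For every metric, $0<\varepsilon\le1/2$ and $0<\delta\le1/3$, an $(\varepsilon,\delta)$-approximation can be computed in worst-case time

$$O\big(n\cdot\min\{m,\ \varepsilon^{-2}\log(1/\delta)\}\big).$$

The bound includes all preprocessing, and its constant does not depend on the metric.

**Theorem 2.** Let $m\ge400$, $n\ge2m$, $0<\varepsilon\le1/64$ and $0<\delta\le1/3$. Every algorithm that accesses the metric by distance queries and computes an $(\varepsilon,\delta)$-approximation makes, on some input,

$$\Omega\big(n\cdot\min\{m,\ \varepsilon^{-2}\log(1/\delta)\}\big)$$

queries in expectation. This holds even if all nonzero distances are 1 or 2.

For fixed $\varepsilon$ and $\delta$, the running time is linear. With $\delta=n^{-c}$ for a constant $c>1$, all offsets are correct simultaneously with high probability, in time $O(\varepsilon^{-2}n\log n)$. Theorem 2 shows that the better dependence on $\varepsilon$ known for special metrics cannot extend to metrics given by queries.

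We prove Theorem 1 for every symmetric $d\ge0$ with $d(x,x)=0$ and

$$d(x,z)\le\lambda\max\{d(x,y),d(y,z)\},\tag{1}$$

where $\lambda=2^\alpha$ for a fixed integer $\alpha\ge1$. Constants may depend on $\lambda$. A metric satisfies (1) with $\alpha=1$, and its $p$-th power satisfies it with $\alpha=\lceil p\rceil$. So Theorem 1 also holds for $(\sum_jd(P_j,T_{i+j})^p)^{1/p}$, for every metric and every fixed $p>0$.

The constants in Theorem 1 are large. We do not treat wildcards, which [1] mentions as an extension. Theorem 2 counts all queries, so it does not apply when the metric can be preprocessed for free.

### Outline

For each offset we build a procedure that samples a position with probability proportional to its cost. We split the offsets into a few blocks. In each block, a tournament finds a *centre* whose shifted pattern is close to that of the cheapest offset. The few centres are handled by a periodicity argument. Every other offset is reduced to its centre and to short shifts of the pattern against itself. Those shifts are handled by a recursion of constant depth.

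Several ideas have earlier sources. Our duels are a weighted, randomized form of Vishkin's duels [7]. Eliminating the farthest pairs first comes from Mahalanabis and Štefankovič [8]. Section 3 is a robust version of the Fine–Wilf argument [9]. Comparing text and pattern through earlier alignments goes back to Landau and Vishkin [10]. Weighted sampling of metric distances was used for other problems in [11, 12].

## 2. Notation and samplers

From here through Section 6, $m_0$ is the original pattern length. We assume that it exceeds a large constant, since otherwise the naive algorithm takes linear time. Put

$$r=\lceil m_0^{1/(20\alpha)}\rceil,\qquad L=\lceil\sqrt{m_0}\rceil,\qquad Z=\lceil400\ln m_0\rceil,\qquad \zeta=1/m_0 .$$

The letter $m$ denotes the pattern length of the current subproblem. It always lies in $[2^{-20\alpha}m_0,m_0]$. The notation $o(1)$ refers to $m_0\to\infty$.

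All functions below are nonnegative and vanish outside their stated domains. Write $\|f\|=\sum_xf(x)$, and let $W_i=[i,i+m)$. Define

* $f_i(x)=d(T_x,P_{x-i})$ on $W_i$, so that $S_i=\|f_i\|$;
* $D_g(y)=d(P_y,P_{y+g})$ on $[0,m-g)$;
* $D_{u,v}(x)=d(P_{x-u},P_{x-v})$ on $W_u\cap W_v$.

The function $D_{u,v}$ is a translate of $D_{|u-v|}$. Let $N(u,v)=\|D_{u,v}\|$.

**Lemma 3.** For offsets $u,v,w\in[0,m/4)$,

$$N(u,v)\le\lambda(S_u+S_v),\qquad N(u,w)\le2\lambda\big(N(u,v)+N(v,w)\big).$$

*Proof.* The first bound follows by summing (1). For the second, let $g\ge h$ be the numbers $|u-v|$ and $|v-w|$. Then $|u-w|=g\pm h$.

For $g+h$, sum the inequality $D_{g+h}(y)\le\lambda(D_g(y)+D_h(y+g))$.

For $g-h$, there are two cases. If $y<m-g$, then $D_{g-h}(y)\le\lambda(D_g(y)+D_h(y+g-h))$. Otherwise $y\ge m-g\ge h$, and $D_{g-h}(y)\le\lambda(D_h(y-h)+D_g(y-h))$. On summing over $y$, each term is used at most twice. ∎

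A *sampler for $f$ of mass $M$* consists of a known number $M\ge\|f\|$ and a randomized procedure. The procedure returns each position $x$ with probability in

$$[(1-\zeta)f(x)/M,\ f(x)/M],$$

and otherwise fails. If $M=0$, it always fails. The sampler has *stretch $\kappa$* if $M\le\kappa\|f\|$.

A sampler is *derived* from a collection of samplers if it runs in $O(1)$ expected time, apart from at most one call to a member of the collection.

The alias method [13] turns an explicit array, in linear time, into a constant-time sampler of stretch 1. This sampler is *exact*: it returns $x$ with probability exactly $f(x)/M$.

In the next lemma and all its applications, each function can be evaluated in constant time.

**Lemma 4.**

(a) Suppose $f\le C\sum_jH_j$ with $O(1)$ terms, and $H_j$ has a sampler of mass $M_j$. Then $f$ has a derived sampler of any given mass $M\ge C\sum_jM_j$.

(b) Suppose $F_0=0$ and $F_s\le\lambda(F_{s-1}+H_s)$ for $s\ge1$. Suppose $H_s$ has a sampler of mass at most $A_s$, where $A_{s+1}\ge4\lambda A_s$. Then each $F_s$ has a sampler of mass $2\lambda A_s$ derived from those of $H_1,\dots,H_s$. The setup takes $O(1)$ time per index.

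(c) In time linear in the length of an explicit array, one can build samplers of stretch $8\lambda^2$ for all its prefixes. Each runs in $O(1)$ expected time.

*Proof.* (a) Choose $j$ with probability $CM_j/M$, and fail with the remaining probability. Call the $j$-th sampler. If it returns $x$, accept $x$ with probability $f(x)/(C\sum_jH_j(x))$. Summing over $j$ gives the required probabilities. This construction preserves exactness.

(b) Apply (a) inductively, using $\lambda(2\lambda A_{s-1}+A_s)\le2\lambda A_s$ with $A_0=0$. The sampler for $F_s$ calls the one for $F_{s-1}$ with probability at most $1/4$. So the expected depth of a call is $O(1)$.

(c) Skip the leading zeros and split the rest greedily into groups. If $E_s$ is the prefix sum through the first entry of group $s$, extend that group as long as the prefix sum is at most $A_s=4\lambda E_s$. Then $A_{s+1}>4\lambda A_s$.

Apply (b), where $H_s$ is group $s$ with its alias sampler and $F_s=H_1+\dots+H_s$. A prefix ending in group $s$ has sum at least $E_s$. It is dominated by $F_s$, whose sampler has mass $8\lambda^2E_s$. Now apply (a). ∎

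## 3. A few offsets in linear time

We first show how to find the unusually large values of a few self-shifts. Put $\ell=r^2$ and $\Lambda=(4\ell^2)^\alpha=O(m^{0.2})$.

**Lemma 5.** Suppose we are given $q\le\ell$ shifts $g_1,\dots,g_q\in[1,m/2]$ and thresholds $0\le\sigma_1\le\dots\le\sigma_q$. Suppose that $D_{g_s}$ exceeds $\sigma_s$ at no more than $2L$ positions, for each $s$. Then in $O(m)$ time we can list sets $Y_s$ of size $O(\ell^3L)$ such that $D_{g_s}\le\Lambda\sigma_s$ outside $Y_s$.

*Proof.* Applying (1) along a balanced binary tree shows that the ends of a path with $k$ steps, each of length at most $\sigma$, are at distance at most $(2k)^\alpha\sigma$. So it suffices to join each $y\notin Y_s$ to $y+g_s$ by at most $2\ell^2$ steps of length at most $\sigma_s$.

*Links.* Let $\gamma_0=m$ and $\gamma_s=\gcd(g_1,\dots,g_s)$ for $s\ge1$. Let $z$ be the first index with $\gamma_z<m/\ell$, or $z=q$ if there is none. For each $s\le z$ with $\gamma_s\ne\gamma_{s-1}$, the *$s$-links* are the pairs

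$$\{y,\,y+g_s\},\qquad 0\le y<\min\{\gamma_{s-1},\,m-g_s\}.$$

Every change at least halves $\gamma_s$, so there are at most $2m$ links. Query all of them. An $s$-link is *long* if its length exceeds $\sigma_s$. There are at most $2\ell L$ long links.

For $s\le z$, the connected components formed by the links of index at most $s$ are the residue classes modulo $\gamma_s$ in $[0,m)$. This is clear for $s\le1$. For $s\ge2$ it follows by induction. Indeed $\gamma_{s-1}\le m/2\le m-g_s$, so if the gcd changes, the $s$-links join every residue $y$ to the residue $y+g_s$ modulo $\gamma_{s-1}$.

Now fix $s$, and put $u=\min\{s,z\}$ and $\gamma=\gamma_{u-1}\ge m/\ell$. A *class* means a residue class modulo $\gamma$ in $[0,m)$. It has at most $\ell$ elements and is connected by links of index less than $u$. Call a class *dirty* if it contains an endpoint of a long link, and *clean* otherwise. There are $O(\ell L)$ dirty classes. A link of index at most $u$ that touches a clean class has length at most $\sigma_s$.

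*Case $s\le z$.* Put $y$ in $Y_s$ if $y$ or $y+g_s$ lies in a dirty class. This lists $O(\ell^2L)$ positions. For any other $y$, the two classes are clean, and they are equal or joined by an $s$-link. This gives a path of fewer than $2\ell$ steps.

*Case $s>z$.* Here $\gamma_z<m/\ell$. Direct each $z$-link from $y$ to $y+g_z$. These links arrange the classes into $\gamma_z$ directed paths if $z=1$, and into $\gamma_z$ directed cycles if $z>1$. Cut them into at most $\gamma/\ell+\gamma_z\le2m/\ell$ segments of at most $\ell$ classes each. This is done once for all $s>z$.

For each segment, let $y_0$ be the least position in its first class. Query $D_{g_s}(y_0)$ if $y_0<m-g_s$.

A position $y<m-g_s$ in that segment satisfies $y\equiv y_0+kg_z\pmod\gamma$ for some $0\le k<\ell$. The query at $y_0$ was then made, because $y_0\le y$ if $z=1$, and $y_0<\gamma\le m/2$ if $z>1$. Put $y$ in $Y_s$ if

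* $D_{g_s}(y_0)>\sigma_s$, or
* one of the residues $y-jg_z$ and $y+g_s-jg_z$, for $0\le j<\ell$, is dirty.

The first rule lists at most $2L\ell^2$ positions and the second lists $O(\ell^3L)$. They can be enumerated directly from the offending segments and the dirty classes.

Any other $y$ is joined to $y_0$ through at most $\ell$ clean classes. In the same way, $y+g_s$ is joined to $y_0+g_s$. (If $z=1$, all intermediate positions lie between these two, so the links exist.) Together with the step from $y_0$ to $y_0+g_s$, this gives a path of fewer than $2\ell^2$ steps.

The total time is $O(m+q(m/\ell+\ell^3L))=O(m+r^8L)=O(m)$. ∎

Call a sampler *slow* if a call to it takes $O(m^{0.7}\log m)$ time.

**Lemma 6.** Given at most $r$ distinct offsets in $[0,m/2]$, in $O(m)$ time and with probability $1-o(1)$ we can build slow samplers of stretch 12 for all their functions $f_i$.

*Proof.* **Thresholds.** For each given offset $i$, evaluate $f_i$ at $\lceil Zm/L\rceil$ independent uniform positions of $W_i$. Let $\tau_i$ be the $\lceil Z/2\rceil$-th largest sampled value.

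Rank the positions of $W_i$ by decreasing value, with ties broken in a fixed way. By Chernoff bounds, with probability $1-o(1)$ every $\tau_i$ is the value of a position of rank between $L/4$ and $L$. In that case

$$|\{x:f_i(x)>\tau_i\}|\le L,\qquad S_i\ge L\tau_i/4.\tag{2}$$

Order the offsets by increasing $\tau_i$.

**Large values.** If $u$ precedes $i$, then (1) and (2) show that $D_{u,i}$ exceeds $\lambda\tau_i$ at no more than $2L$ positions. Apply Lemma 5 to all these pairs, with shift $|u-i|$ and threshold $\lambda\tau_i$.

For each text position $x$ in one of the windows, let $u(x)$ be the first offset in the order whose window contains $x$. This map is constant on each of $O(r)$ intervals. Query $f_{u(x)}(x)$, and mark $x$ if the value exceeds $\tau_{u(x)}$. This takes $O(m)$ time and marks at most $rL$ positions.

Let $x\in W_i$ be unmarked, and let $u=u(x)$. If $u=i$, then $f_i(x)\le\tau_i$. Otherwise $u$ precedes $i$, and

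$$f_i(x)\le\lambda\max\{\tau_i,D_{u,i}(x)\}\le\lambda^2\Lambda\tau_i$$

unless $x$ corresponds to a position listed for the pair $(u,i)$. So by inspecting the marked and listed positions, we find all values of $f_i$ above $\lambda^2\Lambda\tau_i$. This takes $O(r^2\ell^3L)=O(m)$ time over all $i$.

The function $f_i$ is at most the sum of its explicit large values and the constant $\lambda^2\Lambda\tau_i$ on $W_i$. By Lemma 4(a) and (2), it has an exact constant-time sampler of mass

$$M'\le S_i+m\lambda^2\Lambda\tau_i=O(m^{0.7})\,S_i .$$

**Reducing the stretch.** If $M'=0$, we are done. Otherwise this sampler succeeds with probability $\pi=S_i/M'=\Omega(m^{-0.7})$. Using $O(m^{0.7}\log m)$ calls per offset, we obtain $\hat\pi\in[\pi/2,2\pi]$ for all offsets, with probability $1-o(1)$. Put $k=\lceil Z/\hat\pi\rceil$, so that $Z/2\le k\pi\le3Z$.

The new sampler makes $k$ calls and picks $j$ uniformly from $\{1,\dots,6Z\}$. It returns the $j$-th successful outcome if there is one, and fails otherwise. With $X\sim\mathrm{Bin}(k,\pi)$, it returns $x$ with probability

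$$\frac{f_i(x)}{S_i}\cdot\frac{\mathbb E\min\{X,6Z\}}{6Z}.$$

Since $\Pr[X>6Z]\le e^{-Z}$, we have

$$k\pi\ \ge\ \mathbb E\min\{X,6Z\}\ \ge\ k\pi-ke^{-Z}\ \ge\ (1-\zeta)k\pi .$$

So this is a slow sampler of known mass $6ZM'/k=6ZS_i/(k\pi)$, which lies in $[2S_i,12S_i]$. ∎

## 4. Choosing a centre

In this section and the next, the offsets lie in $[0,m/4)$ and are split into *blocks* of at most $b$ consecutive offsets. We assume that samplers of constant stretch $\kappa$ are available for all $D_g$ with $0\le g<b$.

For $u,v$ in one block, let $\mu(u,v)$ be the mass of the sampler for $D_{|u-v|}$. Then $N\le\mu\le\kappa N$. With $\beta=4\lambda\kappa$, Lemma 3 gives

$$\mu(u,v)\le\beta\max\{S_u,S_v\},\qquad \mu(u,w)\le\beta\max\{\mu(u,v),\mu(v,w)\}.\tag{3}$$

We sort the $b$ masses once. After that, any $k$ offsets of a block can be sorted by their $\mu$-distance from a given offset in $O(k+\sqrt b)$ time, by radix sort on the ranks.

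### Duels

For each $g<b$ with positive mass, store a *pool* consisting of the first $Z$ successful outcomes of the sampler for $D_g$. A call succeeds with probability at least $1/(2\kappa)$. So $O(\log m)$ calls per shift fill all pools with probability $1-o(1)$.

A *duel* between $u$ and $v$, where $\mu(u,v)>0$, picks a uniform element of the pool for $|u-v|$ and translates it to a position $x\in W_u\cap W_v$. It compares $f_u(x)$ with $f_v(x)$, and the offset with the larger value loses. Ties are broken arbitrarily.

Fix in each block an offset $o$ minimizing $S_o$. The algorithm does not know $o$. Call the pools *reliable* if the following holds in every block: against each $v$ with $\mu(o,v)>10\beta S_o$, the offset $o$ loses a duel with probability at most $1/10$.

The pools are reliable with probability $1-o(1)$. To see this, note that $o$ can lose at $x$ only if $D_{o,v}(x)\le\lambda f_o(x)$. A pool element equals $x$ with probability at most $2D_{o,v}(x)/N(o,v)$. It is therefore a losing position with probability at most

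$$\frac{2\lambda S_o}{N(o,v)}\le\frac{\beta S_o}{2\mu(o,v)}<\frac1{20}.$$

By Hoeffding's inequality, more than a tenth of the pool is losing with probability at most $e^{-Z/200}\le m_0^{-2}$. Take a union bound over the at most $m$ pairs $(o,v)$. No independence between different pools is needed.

**Lemma 7.** Given reliable pools, a block $I$ and an integer $h\ge1$, in $O(hb)$ time we can choose $c\in I$ such that, with probability at least $1-2^{1-h}$,

$$\mu(c,i)\le10\beta^5S_i\quad\text{for all }i\in I.$$

*Proof.* Give each offset $h$ credits. In a duel, the winner gains one credit and the loser loses two. An offset is eliminated when its credit is at most zero, and is *alive* until then. A *match* repeats duels between two offsets until one is eliminated.

Each duel lowers the total credit by one, and no credit falls below $-1$. So there are at most $(h+1)b$ duels in all.

Matches are scheduled in phases. At the start of a phase, let $A$ be the set of alive offsets and let $k=|A|$. Choose a uniform *anchor* $a\in A$, and sort $A$ by $\mu(a,\cdot)$. Keeping $A$ and $a$ fixed, repeat the following $\lceil k/8\rceil$ times.

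1. Let $x$ be an alive offset maximizing $R=\mu(a,x)$. If $R=0$, stop and output $c=x$.
2. Choose $y\in A$ uniformly. If $y$ is alive and $\mu(x,y)\ge R/\beta^2$, play a match between $x$ and $y$.

Apart from its duels, a phase takes $O(k+\sqrt b)$ time.

*Correctness.* By (3), whenever a match between $x$ and $y$ begins, all alive offsets are within $\beta R\le\beta^3\mu(x,y)$ of one another. So if $o$ ever begins a match at distance at most $10\beta S_o$, the output satisfies

$$\mu(c,o)\le10\beta^4S_o.\tag{4}$$

Before any such match, $o$ loses each duel with conditional probability at most $1/10$. Since $\frac9{10}\cdot\frac12+\frac1{10}\cdot4<1$, the quantity $2^{-\mathrm{credit}(o)}$ is a supermartingale during this period. Hence $o$ is eliminated in this period with probability at most $2^{-h}$. If $o$ is alive at the end, then $R=0$ gives $\mu(c,o)=0$.

Thus (4) fails with probability at most $2^{-h}$. When it holds, (3) and $S_o\le S_i$ give $\mu(c,i)\le10\beta^5S_i$.

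*Running time.* For $v\in A$, let $\rho(v)$ be the least radius of a $\mu$-ball around $v$ that contains more than half of $A$. Call the anchor *good* if at most $k/2$ elements $v\in A$ have $\rho(v)<\rho(a)$. It is good with probability at least $1/2$.

Suppose the anchor is good and $R>0$. Put $B=\{y\in A:\mu(x,y)<R/\beta^2\}$. We claim that $|B|\le k/2$.

Suppose not. By (3), the elements of $B$ are at distance less than $R/\beta$ from each other, so $\rho(y)<R/\beta$ for all $y\in B$. Also by (3), $\mu(a,y)\ge R/\beta$ for all $y\in B$, so $\rho(a)\ge R/\beta$. This contradicts goodness.

Before any iteration, fewer than $k/8$ elements of $A$ have been eliminated. So with a good anchor, each iteration stops or plays a match with conditional probability at least $3/8$. Count these iterations, and all iterations after a stop, as successes. The expected fraction of successes is at least $3/8$, so the fraction is at least $1/8$ with probability at least $1/4$.

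Therefore each phase is *productive* with conditional probability at least $1/8$, meaning that it stops or eliminates at least $k/64$ offsets. There are $O(\log(2b))$ productive phases. The wait for the $j$-th one exceeds $8(h+j)$ phases with probability at most $2^{-h-j}$. Except with probability $2^{-h}$, the phases thus take total time

$$\sum_{j=1}^{O(\log(2b))}O\Big((h+j)\big((63/64)^jb+\sqrt b\big)\Big)=O(hb).$$

If this bound is exceeded, stop and output any offset of $I$. ∎

## 5. From the centre to its block

For $c\in I$, the *core* is the interval $Q=[c+b,\,c+m-b)$. It is contained in $W_i$ for every $i\in I$. We sample $f_c$ only on the core, because its values near the ends of $W_c$ may be much larger than $S_i$.

**Lemma 8.** Let $c\in I$ be arbitrary, and suppose the restriction $f_c|_Q$ has a sampler of stretch 12. In $O(b)$ time we can build, for all $i\in I$, samplers for $f_i$ of mass $O(S_i+\mu(c,i))$. They are derived from the samplers for $f_c|_Q$ and for the $D_g$ with $g<b$.

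*Proof.* The window $W_i$ is the union of $U_i=[c+b,\,i+m)$ and $[i,\,c+m-b)$. We build a sampler for $f_i|_{U_i}$. The other interval is symmetric under reversing both strings, and Lemma 4(a) combines the two samplers.

*Reference offsets.* Put $w_0=c$ and $B_0=0$. While $w_{s-1}<\max I$, define

$$B_s=\min\{\mu(c,w):w\in I,\ w>w_{s-1}\},$$
$$w_s=\max\{w\in I:\mu(c,w)\le4\lambda B_s\}.$$

Then $w_s>w_{s-1}$ and $B_{s+1}\ge4\lambda B_s$. These sequences can be computed in $O(b)$ time from the suffix minima of $\mu(c,\cdot)$. By (3),

$$\mu(w_{s-1},w_s)\le4\lambda\beta B_s.\tag{5}$$

*A model of the text.* The intervals $U_{w_s}$ increase with $s$. For $x\in U_{\max I}$, let $s$ be the least index with $x\in U_{w_s}$, and put

$$\tilde T_x=P_{x-w_s},\qquad e(x)=d(T_x,\tilde T_x).$$

On the core we have $\tilde T_x=P_{x-c}$ and $e=f_c$. There are fewer than $2b$ other positions, and we tabulate $\tilde T$ and $e$ on them. Each $U_i$ consists of the core and a prefix of these positions. So Lemma 4(a,c) gives samplers of constant stretch for all the restrictions $e|_{U_i}$.

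Let $F_s(x)=d(\tilde T_x,P_{x-w_s})$ on $U_{w_s}$. Then $F_0=0$. For $s\ge1$, the function $F_s$ vanishes outside $U_{w_{s-1}}$, and (1) gives

$$F_s\le\lambda\,(F_{s-1}+D_{w_{s-1},w_s}).$$

By (5), Lemma 4(b) applies with $A_s=4\lambda\beta B_s$. It gives samplers for the $F_s$ of mass $O(B_s)$.

*An arbitrary offset.* Given $i\in I$, let $s$ be the least index with $w_s\ge i$. Then $B_s\le\mu(c,i)$, because either $s=0$ or $i>w_{s-1}$. By (3), it follows that $\mu(i,w_s)\le4\lambda\beta\,\mu(c,i)$.

On $U_i\subseteq U_{w_s}$, applying (1) twice gives each of

$$f_i\le\lambda^2(e+F_s+D_{i,w_s}),\qquad e\le\lambda^2(f_i+F_s+D_{i,w_s}).$$

The second inequality shows that $\|e|_{U_i}\|=O(S_i+\mu(c,i))$. The first inequality and Lemma 4(a) then give the required sampler. ∎

## 6. The recursion

Slow calls can be shared. Suppose $K$ samplers are derived from $O(r)$ slow samplers. A *round* calls each slow sampler once and stores the outcomes. It then runs each of the $K$ samplers once, answering its slow call, if there is one, with the stored outcome.

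Each sampler makes at most one slow call, so its output has the correct distribution. Different rounds are independent. A round takes expected time

$$O(K+rm^{0.7}\log m)=O(K+m^{0.8}).\tag{6}$$

**Proposition 9.** For each integer $1\le k\le20\alpha$ there are a constant $\kappa_k$ and an algorithm with the following properties. Its input is an integer $h\ge1$ and an instance with pattern length $m\ge2^{k-20\alpha}m_0$ and offsets $0,\dots,K-1$, where $K\le\min\{r^k,m/4\}$.

1. It runs in $O(m+hK)$ time.
2. On an event $\mathcal E$ of probability $1-o(1)$, it builds samplers for all $f_i$, derived from $O(r)$ slow samplers.
3. For each $i$, the probability that $\mathcal E$ holds and the sampler for $f_i$ has mass above $\kappa_kS_i$ is at most $2^{1-h}$.

*Proof.* We impose the stated time bounds as cutoffs, so they also hold after an unsuccessful random step. For $k=1$, use Lemma 6.

For $k>1$, put $b=\lceil K/r\rceil\le r^{k-1}$. Split the offsets into $\lceil K/b\rceil\le r$ blocks of at most $b$ consecutive offsets.

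*Step 1: self-shifts.* Put $m'=\lceil m/2\rceil$. Then $b\le m'/4$, since $m_0$ is large. Make two recursive calls, with parameters $k-1$ and $h'=\lceil2\log_2m_0\rceil$:

* pattern $P[0,m')$ and text $P[0,\,m'+b-1)$;
* pattern $P[m-m',m)$ and text $P[m-m'-b+1,\,m)$.

Offset $g$ of the first call gives $D_g$ restricted to $y<m'$. Offset $b-1-g$ of the second gives, up to translation, $D_g$ restricted to $y+g\ge m-m'$. These two ranges cover the domain of $D_g$.

By a union bound, with probability $1-o(1)$ all the recursive samplers have stretch $\kappa_{k-1}$. Lemma 4(a) then gives samplers of stretch $\kappa=2\kappa_{k-1}$ for all $D_g$ with $g<b$.

*Step 2: pools.* Sort the masses, and fill the pools using $O(\log m)$ rounds. By (6), the expected time is $O((b+m^{0.8})\log m)=o(m)$. By Markov's inequality and Section 4, with probability $1-o(1)$ this step ends within $m$ operations and the pools are full and reliable.

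*Step 3: centres.* Apply Lemma 7 to each block. This takes $O(hK)$ time in total.

*Step 4: cores.* For each centre $c$, the function $f_c|_Q$ is a translate of the cost function at offset $c$ of the pattern $P[b,m-b)$ against the text starting at $T_b$. This pattern is the same for all blocks and has length at least $m/2$. There are at most $r$ centres, all in $[0,m/4)$. So one application of Lemma 6 builds all the core samplers in $O(m)$ time, with probability $1-o(1)$.

*Step 5: all offsets.* Apply Lemma 8 to each block. This takes $O(K)$ time in total.

Let $\mathcal E$ be the event that Steps 1, 2 and 4 succeed. On $\mathcal E$, the sampler for $f_i$ has mass $O(S_i+\mu(c,i))$, where $c$ is the centre of its block. This is $O(S_i)$ unless the conclusion of Lemma 7 fails in that block, which proves property 3.

The recursion has constant depth and makes a constant number of calls. So there are $O(r)$ slow samplers in total, and the final samplers are derived from them. ∎

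**Proof of Theorem 1.** Here $m=m_0$. If $m\le\varepsilon^{-2}\ln(1/\delta)$, compute all sums directly in $O(nm)$ time. Otherwise $\varepsilon>m^{-1/2}$, so $\zeta\le\varepsilon/2$.

Split the offsets into $O(n/m)$ groups of at most $m/4$ consecutive offsets. Since $r^{20\alpha}\ge m$, Proposition 9 applies to each group with $k=20\alpha$ and $h=6$. Write $\kappa=\kappa_{20\alpha}$, and let $M_i$ be the mass of the sampler for $f_i$.

Run $J=\lceil128\kappa/\varepsilon^2\rceil$ rounds. Estimate $S_i$ by $M_i$ times the fraction of rounds in which its sampler succeeds. By (6), the rounds take expected time $O(m/\varepsilon^2)$ per group. If they exceed 32 times this bound, abort and output arbitrary estimates for the group.

Fix $i$, and suppose that $\mathcal E$ holds and $M_i\le\kappa S_i$. Consider the estimate without the cutoff. If $S_i=0$, it is zero. Otherwise its mean lies in $[(1-\zeta)S_i,S_i]$, and its variance is at most $M_iS_i/J\le\varepsilon^2S_i^2/128$. By Chebyshev's inequality, its error exceeds $\varepsilon S_i$ with probability at most $1/32$.

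The other sources of error are the failure of $\mathcal E$, a mass above $\kappa S_i$, and an abort. Each contributes at most $1/32$. So in time $O(n/\varepsilon^2)$ we obtain estimates that are each correct with probability at least $7/8$. Take the coordinatewise median of $O(\log(1/\delta))$ independent runs. ∎

## 7. The lower bound

**Proof of Theorem 2.** Let all $n+m$ symbols of $T$ and $P$ be distinct. For bits $X_{ij}$ with $0\le i\le n-m$ and $0\le j<m$, set

$$d(P_j,T_{i+j})=1+X_{ij}.$$

Give every other pair of distinct symbols distance 1. All nonzero distances are 1 or 2, so $d$ is a metric. A query reveals at most one bit, and $S_i=m+\sum_jX_{ij}$.

Put $\theta=\max\{16\varepsilon,\,5/\sqrt m\}\le1/4$. Under the distribution $\mathbb P$, all bits are independent and fair. The distribution $\mathbb P_i$ is the same, except that the bits of row $i$ have mean $1/2+\theta$.

Under either distribution, Hoeffding's inequality bounds the probability that $S_i$ deviates from its mean by more than $\theta m/4$ in a given direction by $e^{-\theta^2m/8}<1/20$. A correct estimate has error at most $2\varepsilon m\le\theta m/8$. Put

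$$\eta=\delta+e^{-\theta^2m/8}<2/5 .$$

The event $\hat S_i>(3/2+\theta/2)m$ then has probability at most $\eta$ under $\mathbb P$, and at least $1-\eta$ under $\mathbb P_i$.

Let $q_i$ be the expected number of distinct bits of row $i$ queried under $\mathbb P$. By the chain rule, the Kullback–Leibler divergence between the transcripts of the algorithm under $\mathbb P$ and $\mathbb P_i$, including its random choices, is

$$-\tfrac12\,q_i\ln(1-4\theta^2)\le4\theta^2q_i .$$

Applying the data-processing inequality to the event above gives

$$4\theta^2q_i\ \ge\ (1-2\eta)\ln\frac{1-\eta}{\eta}\ =\ \Omega\big(\min\{\ln(1/\delta),\ \theta^2m\}\big).$$

By the choice of $\theta$, this means $q_i=\Omega(\min\{m,\varepsilon^{-2}\ln(1/\delta)\})$. All the $q_i$ are expectations under the same distribution $\mathbb P$, and the rows are disjoint. Summing over the $n-m+1>n/2$ rows proves the theorem. ∎
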